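# Convergent metric reconstruction for eccentric, inclined orbits around a Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency-domain calculations of the metric perturbation at a small body orbiting a Kerr black hole rest on the method of extended homogeneous solutions (EHS). We determine when this method is valid and give a replacement that works beyond that range. For spins $a\le a_c\approx0.9439M$, we show that the EHS series converge exponentially to the correct field for every non-polar bound orbit. For larger spins they do so if the periapsis is at least $M+M^2/(2a)$. This threshold is sharp: for equatorial orbits with smaller periapsis and large enough apoapsis, the interior series has exponentially growing terms. Our replacement uses windowed solutions. It converges faster than any power for every non-polar bound orbit and every subextremal spin, and it has no exponential cancellations at large multipole number.

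## I. Introduction

Waveform models for extreme mass ratio inspirals need the metric perturbation at the position of the smaller body. It determines both the self-force and the generalized redshift, which encodes the conservative dynamics.

Van de Meent and Shah [1] first computed this perturbation for eccentric equatorial orbits in Kerr spacetime. They solved the Teukolsky equation for $\psi_4$, inverted for a Hertz potential, and reconstructed the metric in a radiation gauge. The calculation has since been extended to the self-force [2], to inclined orbits [3], and to the redshift of inclined orbits with spins up to $0.999M$ [4]. Recently it has also been done in Lorenz gauge [5].

All of these calculations reach the particle by the EHS method of Barack, Ori and Sago [6]. Vacuum frequency modes are continued into the region swept out by the orbit and summed there. The original argument concerned Schwarzschild spacetime, where each spherical harmonic obeys its own wave equation in $t$ and $r$. In Kerr one first re-expands spheroidal harmonics in spherical ones [7,8]. Each spherical mode then receives contributions from arbitrarily high spheroidal modes, which grow the fastest under continuation. To our knowledge, convergence of the resulting series has only been observed numerically.

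Even where it converges, the method suffers from cancellations that worsen rapidly with multipole number and eccentricity [2]. Whittall, Barack and Long [9] have explored Gegenbauer reconstruction as a way around this.

Our aim is a construction that provably works for all spins and eccentricities. We compare the decay of the spheroidal–spherical coupling with the growth of the continued radial functions, and then use a causality argument to identify the sum. This gives three results.

1. Restricting the continuation to a narrow radial window yields the correct $l$-modes of the metric perturbation for every non-polar bound orbit. The terms grow at most polynomially with $l$.
2. The ordinary EHS method is valid under an explicit condition, which covers all such orbits when $a\le0.9439M$.
3. For every larger spin there are bound orbits on which the ordinary method diverges.

Section II fixes notation. Section III introduces the windowed solutions and derives the estimates. Section IV gives the three results, and Sec. V discusses their limits. The work is analytic throughout.

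## II. Preliminaries

### A. Conventions and notation

We set $M=1$, take $0<a<1$, and use Boyer–Lindquist coordinates with $z=\cos\theta$, $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2z^2$. With $r_*$ the tortoise coordinate, define

$$x=r-1+\sqrt\Delta,\qquad \xi=\ln x,\qquad V=\frac{dr_*}{d\xi}=\frac{r^2+a^2}{\sqrt\Delta}.\tag{1}$$

Then $d\xi=dr/\sqrt\Delta$. Since $\sqrt\Delta\le r-a$,

$$V\ge(2+2\sqrt2)\,a>4.8\,a.\tag{2}$$

Constants $C$ may depend on the spin and the orbit, but not on mode numbers unless we have fixed them. We write "poly" for a factor bounded by a fixed power of the mode numbers and the frequency, and $f_+=\max(f,0)$.

### B. Geodesics in Kerr spacetime

We consider a stable bound geodesic with specific energy $\mathcal E<1$ and angular momentum $\mathcal L\neq0$. It can be described by angles $\mathbf q=(q_r,q_\theta)$ with constant $\dot{\mathbf q}=\boldsymbol\Omega$, where a dot means $d/dt$. The functions $r_0$, $\theta_0$ and $\delta\phi=\phi_0-\Omega_\phi t$ are real analytic on the $\mathbf q$-torus [10].

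There is a $\nu<1$ such that along the orbit

$$(V^2-a^2\sin^2\theta_0)(\dot\xi_0^2+\dot\theta_0^2)\le\nu^2,\qquad |\dot r_*|=V|\dot\xi_0|\le\nu.\tag{3}$$

By compactness it suffices to prove strict inequalities with $\nu=1$. The first holds on any timelike curve, because the squared lapse is $\Sigma/(V^2-a^2\sin^2\theta)$.

For the second, let $X=\mathcal L-a\mathcal E$ and $P=\mathcal Er^2-aX>0$. The radial potential is $\mathcal R=P^2-\Delta(r^2+\mathcal K)$, where the Carter constant obeys $\mathcal K\ge X^2$ on bound orbits. The geodesic equations give

$$\Sigma\Big(\frac{dt}{d\tau}-\Big|\frac{dr_*}{d\tau}\Big|\Big)\ge aX+\frac{(r^2+a^2)(r^2+\mathcal K)}{P+\sqrt{\mathcal R}}\ge aX+\frac{(r^2+a|X|)^2}{2P}.$$

This is positive if $X\ge0$. If $X<0$ it exceeds $(r^2-a|X|)/2$, so we need $a|X|<r_{\min}^2$. At periapsis, $\mathcal R=0$ and $\mathcal R'\ge0$ imply $2\mathcal Er\Delta>(r-1)P$. If $a|X|\ge r^2$ there, then $P>2\mathcal Er^2$. Hence $\Delta>r(r-1)$, that is $a^2>r$, which is impossible.

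### C. Teukolsky equation

The field $\Phi=(r-iaz)^4\psi_4$ has spin weight $-2$. We fix $m$ and write $\Phi_l(t,r)$ for its coefficient along the spin-weighted spherical harmonic $Y_l(z)e^{im\phi}$. The frequencies are $\omega=m\Omega_\phi+\mathbf n\cdot\boldsymbol\Omega$, with $\mathbf n=(n,k)$ and $|\mathbf n|=|n|+|k|$.

With $c=a\omega$, the angular operator is

$$\hat\lambda=\hat L^2+2+c^2-2mc-(cz+2)^2,\qquad \hat L^2Y_l=l(l+1)Y_l.\tag{4}$$

Its real eigenfunctions $S_j$, $j=0,1,\dots$, are ordered by their eigenvalues $\lambda_j\ge-Cl|\omega|$. Both $S_j$ and $Y_l$ have unit norm in $L^2(dz)$, and $b_{jl}=\int S_jY_l\,dz$.

For $f=\Delta^{-3/4}R$ and $f=\sqrt{\sin\theta}\,S$, the radial and angular equations read

$$\partial_\xi^2f=(\lambda-\omega^2V^2+\sigma_r)f,\qquad \partial_\theta^2f=(a^2\omega^2\sin^2\theta-\lambda+\sigma_\theta)f.\tag{5}$$

The remainders $\sigma_r$ and $\sigma_\theta$ are analytic, independent of $\lambda$, and of first degree in $\omega$. They are $O(l(l+|\omega|))$ on compact sets away from the horizon and the axis.

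Let $R_j^\pm$ satisfy retarded boundary conditions at infinity $(+)$ and at the horizon $(-)$. With $W_j=\Delta^{-1}(R_j^-\partial_rR_j^+-R_j^+\partial_rR_j^-)$, put

$$g_j^\pm(r,r')=\frac{R_j^\pm(r)R_j^\mp(r')}{W_j},\qquad d_j=g_j^+-g_j^-.\tag{6}$$

The retarded Green function $g_j$ equals $g_j^+$ for $r'<r$ and $g_j^-$ for $r'>r$. The difference $d_j$ does not depend on boundary conditions. It solves the radial equation in $r'$, with $d_j=0$ and $\partial_{r'}d_j=-\Delta$ at $r'=r$.

For any family of kernels $G_j$, define

$$\Phi_{l\mathbf n}[G](r)=\sum_jb_{jl}\int\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf n\cdot\mathbf q-im\delta\phi}\;\mathcal T\big[S_j(\theta')G_j(r,r')\big]_{r'=r_0,\ \theta'=\theta_0},\tag{7}$$

and $\Phi_l[G]=\sum_{\mathbf n}\Phi_{l\mathbf n}[G]e^{-i\omega t}$. Here $\mathcal T$ is the point-particle source operator [11]. It is of second order in $(r',\theta')$, with coefficients analytic in $\mathbf q$ and polynomial in $\omega$ and $m$. The physical field is $\Phi_l[g]$, and the EHS are $\Phi_l[g^\pm]$.

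We use one global result about the Teukolsky equation. For $|a|<1$ its retarded resolvent, cut off to a compact radial interval, exists at every real frequency. Its norm between fixed Sobolev spaces is bounded by a power of $1+|\omega|$ (Sec. 7 of [12]; see also [13]). A radial point source reduces to a smooth one on subtracting a local solution cut off within one wavelength. On compact intervals we therefore have

$$|g_j|\le\text{poly},\tag{8}$$

and likewise for one-sided derivatives.

## III. Method

### A. Strategy

The EHS method uses $g_j^+$ for the exterior field even when the source lies far outside the field point. We use it only within a distance $w$ in $\xi$. Let $\chi$ be smooth, with $\chi(s)=1$ for $s\le0$ and $\chi(s)=0$ for $s\ge1$. The windowed kernels are

$$\tilde g_j^\pm=\chi_\pm\,g_j^\pm+(1-\chi_\pm)\,g_j^\mp,\qquad \chi_\pm=\chi\big(\pm(\xi'-\xi)/w\big),\qquad w=w_0/l,\tag{9}$$

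with $w_0$ a small constant. They are smooth and use only the usual homogeneous solutions. Window functions are familiar from effective-source methods [14]. Here the window acts on the Green function, and we will find that it introduces no error.

Sections III B–E establish convergence. Section III F identifies the sum, and Sec. III G passes to the metric.

### B. Spheroidal–spherical coupling

Let $\tilde\lambda_j=\lambda_j+2mc-3$. We claim that, uniformly in $H>0$,

$$|b_{jl}|\le\text{poly}\cdot\exp\Big[(l+2)H-\int_0^H(\tilde\lambda_j-c^2\cosh^2\eta)_+^{1/2}\,d\eta\Big].\tag{10}$$

This is immediate for $c=0$. Otherwise we use the weighting argument of Combes and Thomas [15].

In the basis $Y_p$, multiplication by $z$ is a symmetric tridiagonal matrix $Z$ with

$$Z_{p-1,p}^2=\frac{(p^2-m^2)(p^2-4)}{p^2(4p^2-1)}\le\frac14.$$

Define $\eta_p\ge0$ by $c^2\cosh^2\eta_p=\tilde\lambda_j-p(p+1)$ when this has a solution, and set $\eta_p=0$ otherwise. The sequence $\eta_p$ is nonincreasing. Let $\varphi_p=\sum_{p'>p}\eta_{p'}$, and write $e^\varphi Ze^{-\varphi}=Z_1+iZ_2$ with $Z_1$ and $Z_2$ Hermitian. The entries of $Z_2$ have modulus $|Z_{p-1,p}|\sinh\eta_p$, so

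$$\|Z_2f\|^2\le\sum_p\sinh^2\eta_p\,|f_p|^2.$$

Now take $f_p=e^{\varphi_p}b_{jp}$, which is annihilated by $\lambda_j-e^\varphi\hat\lambda e^{-\varphi}$. Since $\mathrm{Re}\langle f,(cZ_1+icZ_2+2)^2f\rangle\ge-c^2\|Z_2f\|^2$, Eq. (4) gives

$$0\ge\sum_p\big[\tilde\lambda_j+1-p(p+1)-c^2\cosh^2\eta_p\big]|f_p|^2.$$

The bracket equals one wherever the equation for $\eta_p$ has a solution. For all other $p$ we have $f_p=b_{jp}$, and $\sum_pp^2b_{jp}^2\le\text{poly}$ by (4). Hence $|b_{jl}|\le\text{poly}\cdot e^{-\varphi_l}$.

Finally, $\varphi_l$ is the integral over $\eta>0$ of the number of $p>l$ with $\eta_p>\eta$. That number is at least $(\tilde\lambda_j-c^2\cosh^2\eta)_+^{1/2}-l-2$, which proves (10).

### C. Growth of homogeneous solutions

Suppose $f''=(Q+\sigma)f$, where $Q$ is real, $|Q'|\le C\omega^2$, and $|\sigma|\le Cl(l+|\omega|)+C\epsilon^2\omega^2$. With $\kappa^2=|Q|+\kappa_0^2$, the quantity $\|f\|^2=|f'|^2+\kappa^2|f|^2$ obeys

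$$\big|(\ln\|f\|)'\big|\le\frac{|Q+\sigma+\kappa^2|}{2\kappa}+\frac{|\kappa'|}{\kappa}.$$

For any small $\epsilon>0$, choosing $\kappa_0=\epsilon|\omega|+l/\epsilon$ bounds the growth rate by

$$\sqrt{Q_+}+C\epsilon|\omega|+C_\epsilon l.\tag{11}$$

If $-Q$ exceeds a positive multiple of $\omega^2$, with $|\omega|\ge l$ and $\sigma=O(l|\omega|)$, we may instead take $\kappa_0=0$. The rate is then at most $Cl$.

These bounds apply to both equations (5), with any negative $\lambda_j$ absorbed in $\sigma$. Equation (11) also applies in the imaginary direction, up to a distance $\epsilon^2$ from the real axis. There $Q$ changes sign, and its imaginary part is absorbed in $\sigma$.

### D. Sum over spheroidal modes

Let $h$ be the largest separation $|\xi'-\xi|$ at which a kernel other than $g_j$ is used. We treat two cases:

(i) the windowed kernels, with $h=w\le2$;

(ii) the EHS kernels, with $h=\xi_{\max}-\xi_{\min}$, for an orbit satisfying

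$$V(\xi)\ge a\cosh(\xi-\xi_{\min})\qquad\text{for }\xi_{\min}\le\xi\le\xi_{\max}.\tag{12}$$

Let $G_j$ be $g_j^+$, $g_j^-$ or $d_j$. Take a real $\mathbf q$ at which either $G_j=g_j$ or $|\xi_0-\xi|\le h$, and displace it to $\mathbf q+iy\mathbf e$ with $\mathbf e$ bounded. We claim there are $\delta>0$ and $\nu'<1$ such that, for $0\le y\le\delta$,

$$\sum_j\big|b_{jl}\,e^{-im\delta\phi}\,\mathcal T[S_jG_j]\big|\le\text{poly}\cdot e^{Cl(h+y)}\times\begin{cases}e^{C|\omega|y}&\text{in general},\\ e^{\nu'|\omega|y}&\text{for }\mathbf e=\pm\boldsymbol\Omega.\end{cases}\tag{13}$$

At real angles away from the axis, $S_j$ and its derivatives are at most poly by the Sobolev inequality. The factor $e^{-im\delta\phi}$ costs at most $e^{Cly}$. First suppose $|\omega|>Al$, with $A$ large, and put $\beta_j=\sqrt{(\lambda_j)_+}/|\omega|$.

*High modes, $\beta_j\ge2a$.* Let $I$ be the interval between $\xi$ and $\xi_0$. By (8) and (11), the kernel grows at most like $\exp[|\omega|\int_I(\beta_j^2-V^2)_+^{1/2}d\xi]$, up to the error terms in (11). This competes with (10). Take $H=3$ in case (i) and $H=h+1$ in case (ii). Then there is an $\epsilon_0>0$ such that

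$$\int_0^H(\beta^2-a^2\cosh^2\eta)_+^{1/2}d\eta-\int_I(\beta^2-V^2)_+^{1/2}d\xi\ge\epsilon_0\beta\qquad(\beta\ge2a).\tag{14}$$

In case (ii), enlarge $I$ to the whole radial range and set $\eta=\xi-\xi_{\min}$. By (12) the first integrand dominates the second, strictly so near $\eta=0$. The difference divided by $\beta$ is therefore positive and continuous, and it tends to one as $\beta\to\infty$. In case (i) the same argument works with $V$ replaced by $4a$ and $I$ by an interval of length 2, since $\cosh2<4$.

All other terms in the exponent, including those from the complex displacement, are bounded by $\sqrt{\lambda_j}\,(C\epsilon+C_\epsilon A^{-1/2}+C_\epsilon\delta)$. We choose $\epsilon$ small, then $A$ large and $\delta$ small. Each high mode is then at most $\text{poly}\cdot e^{-\epsilon_0\sqrt{\lambda_j}/2}$, which is summable.

*Low modes, $\beta_j<2a$.* There are $O(|\omega|)$ of these. By (2) they are oscillatory at all radii, so the kernel is at most $\text{poly}\cdot e^{Clh}$ at real points. A general displacement costs $e^{C|\omega|y}$.

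A displacement along $\pm\boldsymbol\Omega$ moves $\xi_0$ and $\theta_0$ by $\pm iy\dot\xi_0$ and $\pm iy\dot\theta_0$, up to $O(y^2)$. By (11) it costs $e^{C_\epsilon ly}$ times

$$\exp\Big\{|\omega|y\Big[|\dot\xi_0|\sqrt{V^2-\beta_j^2}+|\dot\theta_0|(\beta_j^2-a^2\sin^2\theta_0)_+^{1/2}+C\epsilon\Big]\Big\}.$$

If $\beta_j\ge a\sin\theta_0$, the bracket is at most $\nu+C\epsilon$ by Cauchy–Schwarz and the first inequality in (3). Otherwise the second inequality in (3) gives the same bound. For small $\epsilon$ this is below some $\nu'<1$.

It remains to treat $|\omega|\le Al$. All growth rates are then at most $C(\sqrt{(\lambda_j)_+}+l)$. Taking $H$ large in (10) makes the modes with $\sqrt{\lambda_j}$ above a fixed multiple of $l$ exponentially small. The other $O(l)$ modes contribute at most $\text{poly}\cdot e^{Cl(h+y)}$. This completes the proof of (13).

### E. Sum over frequencies

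Let $|\mathbf n|$ exceed a large multiple of $l$, and fix a small $\epsilon_1>0$.

- If $|\omega|\ge\epsilon_1|\mathbf n|$, shift the torus in (7) along $\mathbf e=\mathrm{sgn}(\omega)\boldsymbol\Omega$. The factor $e^{i\mathbf n\cdot\mathbf q}$ becomes at most $e^{-|\omega|y+Cly}$, which beats $e^{\nu'|\omega|y}$.
- Otherwise, shift along $\mathbf e=(\mathrm{sgn}\,n,\mathrm{sgn}\,k)$. The factor becomes $e^{-|\mathbf n|y}$, which beats $e^{C|\omega|y}$.

In both cases the shifted integrand is at most $\text{poly}\cdot e^{Clh-\epsilon_2|\mathbf n|y}$ for some $\epsilon_2>0$. The EHS integrand is holomorphic, so we can take $y=\delta$. Using (13) at $y=0$ for the remaining $\mathbf n$, we obtain under condition (12)

$$|\Phi_{l\mathbf n}[g^\pm]|\le Ce^{Cl-\epsilon_3|\mathbf n|},\qquad\epsilon_3>0.\tag{15}$$

The windowed integrand is a sum of terms $\chi F$. Here $F$ is holomorphic, and $\chi$ stands for $\chi_\pm$, $1-\chi_\pm$ or one of their derivatives. With $\partial=\mathbf e\cdot\nabla_{\mathbf q}$, integration by parts gives

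$$\begin{aligned}\int\chi F\,d^2q={}&\sum_{p<N}\frac{(i\delta)^p}{p!}\int\partial^p\chi(\mathbf q)\,F(\mathbf q+i\delta\mathbf e)\,d^2q\\&+\int_0^\delta\frac{i^Ny^{N-1}\,dy}{(N-1)!}\int\partial^N\chi(\mathbf q)\,F(\mathbf q+iy\mathbf e)\,d^2q.\end{aligned}\tag{16}$$

Each derivative of $\chi$ costs a factor $O(l)$, and $lh=w_0$ is fixed. Both terms are therefore at most $C_N\,\text{poly}\cdot(l/|\mathbf n|)^N$. Using (13) at $y=0$ for smaller $|\mathbf n|$, we find for every orbit and every $N$

$$|\Phi_{l\mathbf n}[\tilde g^\pm]|\le C_N\,l^{N_0}\,(1+|\mathbf n|/l)^{-N},\tag{17}$$

with $N_0$ independent of $N$. Derivatives in $t$ and $r$ only add polynomial factors to (15) and (17).

### F. Causality

We now fix $l$ and show that $\Phi_l[\tilde g^+]=\Phi_l[g]$ for $r>r_0(t)$. The interior case is the same with $\xi'-\xi$ reversed.

The kernels differ by $\tilde g_j^+-g_j=\Theta(\xi'-\xi)\chi_+d_j$, with $\Theta$ the step function. We therefore study

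$$v(\omega;\xi',\theta')=\sum_jb_{jl}\,S_j(\theta')\,d_j(r,r').\tag{18}$$

By (10) and (11), this sum converges for complex $\theta'$. It solves the homogeneous Teukolsky equation, with Cauchy data $v=0$ and $\partial_{r'}v=-\Delta Y_l$ at $r'=r$.

That Cauchy problem is elliptic, but it becomes hyperbolic along imaginary angles [16]. Let $\zeta=\xi'-\xi$, and evaluate $f=\Delta^{-3/4}\sqrt{\sin\theta}\,v$ at the points $(\xi+\zeta s,\ \theta'+i\zeta\eta)$ of the triangle $0\le s\le1$, $|\eta|\le1-s$. The separation constant cancels between the two equations (5), leaving

$$\partial_s^2f-\partial_\eta^2f=-\zeta^2\big[\omega^2(V^2-a^2\sin^2\theta)-\sigma_r-\sigma_\theta\big]f.\tag{19}$$

Iterating d'Alembert's formula extends $v$ to an entire function of $\omega$, with

$$|v|\le C\exp\big(|\omega||\zeta|V_\triangle\big),\qquad V_\triangle=\sup_{\text{triangle}}|V^2-a^2\sin^2\theta|^{1/2}.\tag{20}$$

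This holds for real $\zeta$ of any size and for small complex $\zeta$. Cauchy's estimates give the same bound for derivatives, up to polynomial factors.

For real $\omega$ and $|\zeta|\le w$, the proof of (13) shows that $v$ is polynomially bounded. By the Paley–Wiener–Schwartz theorem, its inverse Fourier transform $\check v(t-t')$ is supported in

$$|t-t'|\le|\zeta|V_\triangle\le(1+Cw)\,|r_*'-r_*|.$$

As a distribution in $(t,r)$, the error is

$$\Phi_l[\tilde g^+]-\Phi_l[g]=\int dt'\,e^{-im\phi_0(t')}\,\mathcal T\big[\Theta\,\chi_+\,\check v(t-t')\big].$$

Suppose $r>r_0(t)$. A contributing time $t'$ must have $r_0(t')\ge r$, so $t'\ne t$. It must also satisfy

$$|t-t'|\le(1+Cw)\big[r_*(t')-r_*\big]<(1+Cw)\,\nu\,|t-t'|,$$

where we used (3). This is impossible once $w_0$ is small enough that $(1+Cw_0)\nu\le1$. The error therefore vanishes.

### G. Hertz potential and metric reconstruction

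In the outgoing radiation gauge the Hertz potential obeys [1,17]

$$\Delta^2(D^\dagger)^4\Delta^2\bar\Psi=32\,\Phi,\qquad D^\dagger=\partial_r+iK/\Delta,\qquad K=(r^2+a^2)\omega-am.\tag{21}$$

In the vacuum regions, each spheroidal mode is inverted by $\bar\Psi_j=32D^4\Phi_j/p_j$, where $D=\partial_r-iK/\Delta$ and $p_j$ is the radial Teukolsky–Starobinsky constant. For real frequencies $p_j$ has a positive lower bound (Lemma 3.7 of [18]). The argument of Secs. III D and III E, with $h=0$, then shows that the spherical modes of $\bar\Psi$ and their derivatives obey (17) at the boundary radius $r_b$. Here $r_b=r_{\max}$ for the exterior solution and $r_b=r_{\min}$ for the interior one.

Equation (21) does not involve $\theta$, so we can integrate it for each spherical mode. With $E=\exp(i\int K\,dr/\Delta)$,

$$E\Delta^2\bar\Psi^\pm_{l\mathbf n}(r)=\Pi(r)+\frac{16}{3}\int_{r_b}^r(r-r')^3\,\frac{E(r')}{\Delta(r')^2}\,\Phi_{l\mathbf n}[\tilde g^\pm](r')\,dr',\tag{22}$$

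where $\Pi$ is the cubic Taylor polynomial of the vacuum solution $E\Delta^2\bar\Psi^\pm_{l\mathbf n}$ at $r_b$. Since $|E|=1$, these modes also obey (17).

In the time domain, (21) is an ordinary differential equation along curves of constant $t+r_*$. By (3), each such curve meets $r=r_0(t)$ exactly once. The integration from $r_b$ to that point stays in the region where $\Phi_l[\tilde g^\pm]$ is the true field. Hence (22) gives the true potential up to the worldline. For the EHS kernels, (22) reproduces the algebraic inversion of [1], since both solve (21) with the same data.

Each $l$-mode in the mode-sum formulas for the redshift and self-force is a finite combination of one-sided derivatives of these modes on the worldline [1–3]. The regularization [19] and the mass and angular momentum completion [20] are unchanged.

## IV. Results

### A. Windowed solutions for all orbits

Sections III E–G establish our main result.

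*Let $0<a<1$, and take any stable bound geodesic with $\mathcal L\ne0$. For small enough $w_0$, the series defined by (7), (9) and (22) converge uniformly with all derivatives. They equal the spherical modes of the retarded field and its Hertz potential on $r>r_0(t)$ for the upper sign, and on $r<r_0(t)$ for the lower sign. Their terms obey (17).*

In particular, no term is exponentially large in $l$. By (13) this remains true when the spheroidal contributions are added in absolute value. For any $\epsilon>0$, keeping the harmonics with $|\mathbf n|\le l^{1+\epsilon}$ leaves an error that falls faster than any power of $l$.

### B. Convergence of the extended homogeneous solutions

*If a non-polar bound orbit satisfies (12), both EHS series converge exponentially and equal the true field on their respective sides of the worldline.*

Convergence is Eq. (15). To identify the sum, fix $r$ between the turning points. Let $[t_1,t_2]$ be a maximal interval on which $r_0\ge r$, and let $\mathcal X(t)$ be its contribution to $\Phi_l[g^+]-\Phi_l[g]$. The Fourier transform of $\mathcal X$ is

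$$\int_{t_1}^{t_2}e^{i\omega t'-im\phi_0(t')}\,\mathcal Tv\,dt',$$

plus endpoint terms that are polynomials in $\omega$ times $e^{i\omega t_1}$ or $e^{i\omega t_2}$. This is entire of exponential type by (20), and polynomially bounded on the real axis by (13). So $\mathcal X$ has compact support.

For $\omega>0$, deform the path into three sides of a rectangle of height $\delta$. The top side is exponentially small in $\omega$ by (13). On a vertical side $t'=t_i+iy$, Eqs. (3) and (20) bound $v$ by $Ce^{\nu'|\omega|y}$, also for complex $\omega$. That side therefore gives $e^{i\omega t_i}$ times a function that is holomorphic and polynomially bounded in the sector $|\arg\omega|<\arccos\nu'$.

Rotating the $\omega$ contour within this sector shows that its inverse transform is real analytic for $t\ne t_i$. Negative frequencies are treated in the same way. Thus $\mathcal X$ is analytic outside $[t_1,t_2]$ and has compact support, so it vanishes outside that interval. A time with $r>r_0(t)$ lies in no such interval, which proves the claim. The interior case is identical.

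Condition (12) holds for every apoapsis and inclination when $x(r_{\min})\ge a$. To see this, note that $a\le x<r+\sqrt{r^2+a^2}$ along such an orbit, so

$$a\cosh(\xi-\xi_{\min})\le\tfrac12(x+a^2/x)<\sqrt{r^2+a^2}<V.$$

The inequality $x(r_{\min})\ge a$ is automatic for $a\le1/\sqrt2$. For larger spins it is equivalent to

$$r_{\min}\ge r_c\equiv1+\frac1{2a}.\tag{23}$$

No bound orbit reaches the prograde marginally bound radius $r_{\rm mb}=(1+s)^2$, where $s=\sqrt{1-a}$ [21]. At that radius $x=2s+s^2+\sqrt2\,s(1+s)$. Hence $x(r_{\rm mb})\ge a$ exactly when $(2+\sqrt2)s(1+s)\ge1$, that is, when

$$a\le a_c=\tfrac12\Big(\sqrt2-1+\sqrt{5-2\sqrt2}\Big)\approx0.9439.\tag{24}$$

For these spins the EHS method is valid on every non-polar bound orbit, including all those in [1]. By (2), it is also valid at any spin if $x(r_{\max})\le9\,x(r_{\min})$.

### C. Divergence at high spin and eccentricity

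*Let $a>a_c$, fix $r_{\min}\in(r_{\rm mb},r_c)$, and put $\gamma=\ln[a/x(r_{\min})]>0$. For prograde equatorial orbits with this periapsis, and $m=2$,*

$$\max_{l=2,3}\big|\Phi_{l\mathbf n}[g^-](r_{\max})\big|=\exp\big\{\omega r_{\max}\,[\sinh\gamma+o(1)]\big\}.\tag{25}$$

*The $o(1)$ is as small as we wish if $r_{\max}$ is large enough and then $n$ is large enough. At least one of the two interior series therefore diverges at apoapsis.*

At $r=r_{\max}$ the kernel $g^+$ is the retarded one, so its modes are polynomially bounded. It suffices to prove (25) with $d$ in place of $g^-$. The main task is to exclude cancellation in the sum over $j$.

**Exact couplings.** Write $S_j=(1+z)^2u_j$. For $m=2$, Eq. (4) acts on $u$ as

$$-(1-z^2)\partial_z^2+(6z-4)\partial_z+c^2(1-z^2)-4cz+\text{const}.$$

Applied to $e^{czz'}$, this gives an expression symmetric in $z$ and $z'$. As for ordinary spheroidal functions [22], it follows that

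$$\int_{-1}^1e^{czz'}u_j(z')(1+z')^4\,dz'=\mu_ju_j(z).\tag{26}$$

For $c>0$ the kernel is strictly totally positive. Its eigenvalues are therefore positive and simple, and they decrease with the number of zeros of the eigenfunction [23]. By Sturm's theorem $u_j$ has $j$ zeros, so $\mu_0>\mu_1>\dots>0$.

Evaluate (26) and its derivative at $z=0$. This shows that $\mu_jS_j(0)$ and $\mu_jS_j'(0)$ are the overlaps of $S_j$ with $(1+z)^2$ and $(2+cz)(1+z)^2$. Both functions lie in the span of $Y_2$ and $Y_3$.

We also need a lower bound on $\mu_j$. Let $\mathsf K$ be the operator in (26). Let $f=\sum_{p\le j}f_pz^p$ have unit norm for the weight $(1+z)^4$. Expanding the exponential and applying Cauchy–Schwarz to $1=\sum_p\bar f_p\langle z^p,f\rangle$ gives

$$\langle f,\mathsf Kf\rangle^{-1}\le\sum_{p\le j}p!\,c^{-p}|f_p|^2.$$

On $[-1,1]$ we have $|f|\le\text{poly}$. Bernstein's lemma and Cauchy's estimate then give $|f_p|\le\text{poly}\cdot(\varrho+\sqrt{1+\varrho^2})^j\varrho^{-p}$ for any $\varrho>0$. Choose $\varrho^2=j/(ec)$, for which $p!/(c\varrho^2)^p\le e\sqrt j$. The max–min principle yields

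$$\mu_j\ge\Big(\frac{ec}{4j}\Big)^j\frac{e^{-ec/2}}{\text{poly}}.\tag{27}$$

**The dominant modes.** Write $\beta_j=Br_{\max}$. By (10) and (11), a mode sourced at radius $r'$ contributes at most $\text{poly}\cdot e^{\omega\Xi+o(\omega)}$, where

$$\Xi=\int_{\xi'}^{\xi_{\max}}(\beta^2-V^2)_+^{1/2}d\xi-\int_0^\infty(\beta^2-a^2\cosh^2\eta)_+^{1/2}d\eta.$$

Since $V=x/2+O(1)$ and $a\cosh\eta=ae^\eta/2+O(e^{-\eta})$, both integrals reduce to $\int(\beta^2-\varrho^2)_+^{1/2}d\varrho/\varrho$. The first runs from $x(r')/2$ to $x(r_{\max})/2$, and the second from $a/2$ to infinity. For bounded $r'$ this gives

$$\Xi=r_{\max}\Big[B\ln\frac a{x(r')}-J(B)\Big]+O(\sqrt{r_{\max}}+B).\tag{28}$$

Here $J=B\,\mathrm{arccosh}B-\sqrt{B^2-1}$ for $B>1$, and $J=0$ otherwise.

The exponent $\Xi$ is nonincreasing in $r'$. At periapsis, the bracket in (28) has a unique maximum $\sinh\gamma$, at $B=\cosh\gamma$. This proves the upper bound in (25).

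Now fix small $\delta'>0$ and $t_1>0$, and measure $t$ from periapsis. Everything outside the region $|B-\cosh\gamma|\le\delta'$, $|t|\le t_1$ contributes at most $\exp[\omega r_{\max}(\sinh\gamma-\epsilon_4)]$. The constant $\epsilon_4>0$ is independent of large $r_{\max}$.

**Their phases.** In the remaining band of modes, $\beta^2-V^2$ exceeds a fixed positive multiple of $r_{\max}^2$ along the whole orbit. The Liouville–Green approximation [24] then applies uniformly, including for complex $r'$ near periapsis. Up to a common sign and $O(1/\omega)$, the phase of $d_j(r_{\max},r_{\min})$ is

$$\vartheta(B)=\mathrm{Im}\int_{\xi_{\min}}^{\xi_{\max}}\frac{\partial_\omega\sigma_r\,d\xi}{2\sqrt{\beta^2-V^2}}.$$

Since $\partial_\omega\sigma_r=O(r)$, the derivative $\vartheta'(B)$ is bounded uniformly in $r_{\max}$. The phase therefore varies by $O(\delta')$ across the band.

The time integral has exponential factor $e^{\omega\Lambda(t)}$, with

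$$\Lambda(t)=it-\int_{\xi_{\min}}^{\xi_0(t)}\sqrt{\beta^2-V^2}\,d\xi.$$

As $r_{\max}\to\infty$ the orbit tends to a parabolic one, which has $\ddot\xi_0(0)>0$ because $r_{\min}>r_{\rm mb}$. So $\Lambda$ has a single nondegenerate saddle near zero, at $t_*=O(1/r_{\max})$.

The symmetry $\Lambda(-\bar t)=\overline{\Lambda(t)}$ makes $t_*$ imaginary, $\Lambda(t_*)$ real, and $\Lambda''(t_*)$ real and negative. We shift the contour through $t_*$. The end segments are exponentially smaller, and the Gaussian integral is positive.

At periapsis, the terms of $\mathcal T$ with two spatial derivatives are proportional to [11]

$$\big(P\,\partial_\theta+iX\sqrt\Delta\,\partial_\xi\big)^2.\tag{29}$$

The other terms are smaller by $\omega/\sqrt{\lambda_j}=O(1/r_{\max})$. Also $X\neq0$, since a parabolic orbit with $X=0$ could turn only at $r=a^2/2$.

Put $\lambda_*=(\omega r_{\max}\cosh\gamma)^2$ and $\mathbf s_j=(S_j(0),\,S_j'(0)/\sqrt{\lambda_*})$. To leading order, $\partial_{\xi'} d_j=-\sqrt{\lambda_j}\,d_j$ and $\partial_\theta^2S_j=-\lambda_jS_j$. The source integral of mode $j$ is therefore

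$$\mathcal N_je^{i\vartheta_*}\Big[\alpha_1S_j(0)+i\alpha_2\frac{S_j'(0)}{\sqrt{\lambda_*}}+o(1)|\mathbf s_j|\Big].\tag{30}$$

Here $\mathcal N_j>0$, and $\vartheta_*$ does not depend on $j$. The constants $\alpha_1=P^2+X^2\Delta$ and $\alpha_2=-2PX\sqrt\Delta$ are real and nonzero. The $o(1)$ is small when $\delta'$ is small, $r_{\max}$ is large, and then $n$ is large.

**No cancellation.** By (26), there is a linear combination of the $l=2$ and $l=3$ modes, with polynomially bounded coefficients, in which $b_{jl}$ is replaced by

$$\mu_j\Big[\alpha_1S_j(0)-i\alpha_2\frac{S_j'(0)}{\sqrt{\lambda_*}}\Big].$$

Multiply this by (30) and remove the common phase. Every term in the band then has real part at least a fixed positive multiple of $\mu_j\mathcal N_j|\mathbf s_j|^2$. It suffices to bound the single term $j=\lfloor\omega r_{\max}\cosh\gamma\rfloor$ from below.

By (4), $\sqrt{\lambda_j}=j+O(\omega)$. The second integral in $\Xi$ equals $\beta\ln[4\beta/(ea)]+O(\ln r_{\max})$, which matches the exponent in (27). Hence

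$$\mu_j\mathcal N_j\ge\exp\{\omega[\Xi-O(\ln r_{\max})]\},$$

with $\Xi$ evaluated at periapsis.

Finally, $|\mathbf s_j|\ge e^{-C\omega}$ with $C$ independent of $r_{\max}$. Indeed, $S_j$ has unit norm and $|S_j|\le C\sqrt{\lambda_j}$, so most of its norm lies farther than $\lambda_j^{-3/4}$ from the poles. Integrating (5) from the equator to that distance amplifies $|\mathbf s_j|$ by at most $\exp[C(c^2/\sqrt{\lambda_j}+\lambda_j^{1/4})]\le e^{C\omega}$.

By (28), the chosen term is at least $\exp\{\omega r_{\max}[\sinh\gamma-o(1)]\}$. It dominates everything outside the band, which proves (25).

## V. Discussion and Conclusions

We have shown that the windowed solutions give the $l$-modes of the local metric perturbation for every non-polar bound orbit around a spinning, subextremal black hole. The procedure of [1] and its radiation-gauge successors is valid for all such orbits when $a\le a_c$, and this bound cannot be raised. For larger spins, $r_c=M+M^2/(2a)$ is the exact limit on the periapsis above which it works at all eccentricities.

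The divergence matters for self-force calculations in the no-string gauge, which average the interior and exterior limits [19]. It comes from spheroidal modes whose index grows in proportion to the frequency, so a fixed cap on that index can hide it. The threshold has no flat-space counterpart. For $M\to0$, the surface $x=a$ is the focal disc $r=0$ of the spheroidal coordinates, whereas in Kerr it lies outside the horizon once $a>M/\sqrt2$.

Our constants are not uniform in the parabolic or extremal limits, and we have excluded exactly polar orbits. Below $r_c$, we have not located the smallest eccentricity at which the interior series fails. Nor have we decided whether the exterior series, or the averaged redshift built from it, can also diverge. The windowed construction does not depend on the answers.

We have not implemented the method numerically. It needs no new homogeneous solutions, but it requires source integrals for each window and the radial quadrature (22). The exponents in our estimates do not depend on spin weight, so we expect the same threshold for the other Teukolsky fields used in Lorenz-gauge reconstruction [5]. That extension remains to be proved.

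## References

[1] M. van de Meent and A. G. Shah, arXiv:1506.04755.

[2] M. van de Meent, arXiv:1606.06297.

[3] M. van de Meent, Phys. Rev. D **97**, 104033 (2018).

[4] Z. Nasipak, arXiv:2507.07746.

[5] K. Cunningham, S. R. Dolan and B. Wardell, arXiv:2612.31488.

[6] L. Barack, A. Ori and N. Sago, arXiv:0808.2315.

[7] N. Warburton and L. Barack, arXiv:1103.0287.

[8] Z. Nasipak, T. Osburn and C. R. Evans, arXiv:1905.13237.

[9] C. Whittall, L. Barack and O. Long, arXiv:2509.19439.

[10] R. Fujita and W. Hikida, Class. Quantum Grav. **26**, 135002 (2009).

[11] M. Sasaki and H. Tagoshi, Living Rev. Relativ. **6**, 6 (2003).

[12] P. Millet, arXiv:2302.06946.

[13] Y. Shlapentokh-Rothman and R. Teixeira da Costa, arXiv:2007.07211.

[14] N. Warburton and B. Wardell, arXiv:1311.3104.

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] P. R. Garabedian, *Partial Differential Equations* (Wiley, 1964).

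[17] A. Ori, Phys. Rev. D **67**, 124010 (2003).

[18] M. Casals and R. Teixeira da Costa, arXiv:2102.06734.

[19] A. Pound, C. Merlin and L. Barack, Phys. Rev. D **89**, 024009 (2014).

[20] C. Merlin *et al.*, arXiv:1609.01227; M. van de Meent, Class. Quantum Grav. **34**, 124003 (2017).

[21] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972); L. C. Stein and N. Warburton, Phys. Rev. D **101**, 064007 (2020).

[22] D. Slepian and H. O. Pollak, Bell Syst. Tech. J. **40**, 43 (1961).

[23] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002).

[24] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
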